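\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}

\title{Spacetimes that are Lorentzian metric spaces\\ are globally hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bykov and Minguzzi characterized global hyperbolicity by three properties of the Lorentzian distance $d$: finiteness, continuity in some topology that makes the chronological diamonds relatively compact, and future or past $d$-distinction. They asked whether weak $d$-distinction is enough. We prove that it is, so that a spacetime with a $C^{1,1}$ metric is globally hyperbolic exactly when it is a Lorentzian metric space. In fact, finiteness can be omitted, continuity is needed only in each variable separately, and distinction can be lowered to feeble distinction. Flat examples in every dimension show that feeble distinction cannot be replaced by non-total imprisonment, the next level of the causal ladder, and that continuity cannot be replaced by lower semi-continuity. The latter fact answers a second question of the same authors. Finally, we prove that finiteness of $d$ alone implies non-total imprisonment. Consequently, the characterization of global hyperbolicity through finiteness of the distance in the whole conformal class needs no causality assumption.
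\end{abstract}

\section{Introduction}

Global hyperbolicity plays in Lorentzian geometry much the same role that properness plays in metric geometry. An abstract theory of spacetime that builds it into its axioms should therefore pass a basic test: among Lorentzian manifolds, the axioms should select the globally hyperbolic ones and no others. The purpose of this work is to show that the Lorentzian metric spaces of Minguzzi and Suhr \cite{MS}, in the unbounded version of Bykov, Minguzzi and Suhr \cite{BMS}, pass this test.

Let $(M,g)$ be a spacetime. Its Lorentzian distance $d(p,q)\in[0,\infty]$ is the supremum of the lengths of the causal curves from $p$ to $q$, and is zero when there are none. We put $d_p=d(p,\cdot)$ and $d^p=d(\cdot,p)$. The chronological diamonds are the sets $I(p,q)=\{d_p>0\}\cap\{d^q>0\}$. The pair $(M,d)$ is a \emph{Lorentzian metric space} precisely when the following conditions hold, see \cite[Sec.\ 2]{BM}:
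\begin{itemize}
\item[(i)] $d$ is finite;
\item[(ii)] for some topology $T$ on the set $M$, the function $d$ is $T\times T$-continuous and all chronological diamonds are relatively $T$-compact;
\item[(iii)] if $d_p=d_q$ and $d^p=d^q$, then $p=q$ (weak $d$-distinction).
\end{itemize}
No relation between $T$ and the manifold topology is assumed.

Bykov and Minguzzi \cite[Thm.\ 1]{BM} proved that these conditions characterize global hyperbolicity if (iii) is strengthened to the injectivity of one of the two maps $p\mapsto d_p$, $p\mapsto d^p$. They left open whether (iii) itself suffices.

Our main result answers this question under weaker assumptions. A spacetime is \emph{feebly distinguishing} if no two distinct, causally related events have both the same chronological past and the same chronological future. This is a level of the causal ladder \cite{Mweak,Mimp}:
\[
\begin{gathered}
\text{future or past distinction}\ \Rightarrow\ \text{weak distinction}\ \Rightarrow\ \text{feeble distinction}\\
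\Rightarrow\ \text{non-total imprisonment}\ \Rightarrow\ \text{causality}.
\end{gathered}
\]

\begin{theorem}\label{main}
For a spacetime $(M,g)$, $g\in C^{1,1}$, the following are equivalent.
\begin{itemize}
\item[(a)] $(M,g)$ is globally hyperbolic.
\item[(b)] $(M,d)$ is a Lorentzian metric space.
\item[(c)] $(M,g)$ is feebly distinguishing, and there is a topology $T$ on $M$ in which all the functions $d_p,d^p\colon M\to[0,\infty]$ are continuous and all chronological diamonds are relatively compact.
\end{itemize}
When they hold, every such $T$ is the manifold topology, and the causal relation is $J=\{(p,q): d_p\ge d_q\}=\{(p,q): d^p\le d^q\}$.
\end{theorem}

One may then hope to remove the distinction assumption altogether. This is plausible because finiteness, which does not appear in (c), already gives the level just below feeble distinction.

\begin{theorem}\label{finite}
A spacetime $(M,g)$, $g\in C^{1,1}$, with finite Lorentzian distance is non-total imprisoning.
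\end{theorem}

It follows that (iii) is redundant if $T$ is known to be the manifold topology (Cor.\ \ref{conformal}). In general it is not, and both assumptions in (c) are sharp in the following sense.

\begin{theorem}\label{sharp}
In every dimension $n+1\ge2$ there are flat spacetimes $M_1$ and $M_2$, with finite Lorentzian distance and not globally hyperbolic, such that
\begin{itemize}
\item[(a)] $M_1$ is non-total imprisoning and satisfies (ii) for a Hausdorff topology;
\item[(b)] $M_2$ is past distinguishing, and has a Hausdorff topology in which $d$ is lower semi-continuous and the chronological diamonds are relatively compact.
\end{itemize}
\end{theorem}

The difficulty in Theorem \ref{main} comes from the events at which future and past distinction fail together. Weak distinction does not obviously exclude them, since the two failures may involve different partners. Such an event lies on a lightlike line that is a limit of almost closed timelike curves. We show that Geroch's volume function jumps across this line, and that the jump forces further lines of the same kind to accumulate on it. A second order estimate on neighboring lightlike geodesics then shows that their relative position is incompatible with chronology.

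The paper is organized as follows. The two subsections below review earlier results and the tools we use. In Section \ref{volume} we derive from the topology $T$ a conformally invariant compactness property. Section \ref{lines} studies the lightlike lines just mentioned, Section \ref{crossing} contains the local estimate, and Section \ref{proofmain} proves Theorem \ref{main}. Theorems \ref{finite} and \ref{sharp} are proved in Sections \ref{imprison} and \ref{examples}.

Let us fix the notation. Spacetimes are connected, Hausdorff, second countable and time oriented, of dimension $n+1\ge 2$, with a $C^{1,1}$ metric of signature $(-,+,\dots,+)$. Causal curves are locally Lipschitz and future directed. The chronological and causal relations are denoted by $\ll$ and $\le$, or by $I$ and $J$, and those of an open subset $U$ by $\ll_U$ and $\le_U$. We fix a complete Riemannian metric $h$ and a smooth, complete, future directed timelike vector field $Z$, with flow $\phi_s$. Unqualified topological terms, and the arrow $p_k\to p$, refer to the manifold topology. A set is relatively $T$-compact if it is contained in a $T$-compact set. Time duals of our statements are used freely.

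\subsection{Available results}

Besides the theorem quoted above, \cite[Thm.\ 14]{BM} shows that (i)--(iii) imply global hyperbolicity when one adds reflectivity, or strong causality, or the requirement that each $p$ lie in the $T$-closures of $I^+(p)$ and $I^-(p)$. That theorem is formulated for topologies that make $d_p$ and $d^p$ lower semi-continuous, and its authors ask whether, in that generality, the additional assumptions can be omitted. Theorem \ref{sharp}(b) shows that they cannot.

More recently, Minguzzi \cite{Morder} characterized global hyperbolicity through order completeness. One version uses convergence in the manifold topology, while the versions phrased with suprema assume the antisymmetry of the $K$ relation, or reflectivity together with weak distinction. Further equivalent conditions on the pair $(M,d)$ are given, in the context of continuous posets, in \cite[Thm.\ 44]{Mposet}. To our knowledge the implication (b) $\Rightarrow$ (a) of Theorem \ref{main} has remained open.

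Concerning Theorem \ref{finite}, it is well known that finiteness of $d$ implies chronology, see e.g.\ \cite{RW}. A strongly causal spacetime is globally hyperbolic iff every metric in its conformal class has finite distance \cite[Ch.\ 4]{BEE}. Blanco and Moreira \cite{BlM} asked whether causality can replace strong causality in this statement, and ruled out Carter's spacetime as a counterexample by finding in it an imprisoned timelike curve of infinite length. We show that such a curve exists in every totally imprisoning spacetime, which answers their question.

\subsection{Tools from causality theory}

We use the following standard facts. A general reference, which covers $C^{1,1}$ metrics, is \cite{Mrev}.
\begin{itemize}
\item[(F1)] The relation $I$ is open. The endpoints of a causal curve are chronologically related unless the curve is a reparametrized lightlike geodesic. The sets $\partial I^\pm(p)$ are locally Lipschitz hypersurfaces, so they have measure zero.
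\item[(F2)] Every event has arbitrarily small convex neighborhoods $U$. Two events $p,q\in U$ are joined by a unique geodesic $[0,1]\to U$, whose initial velocity depends continuously on $(p,q)$. This geodesic is future directed timelike iff $p\ll_U q$. The relation $\le_U$ is closed in $U\times U$ \cite{Mconvex}.
\item[(F3)] Let $\sigma_k\colon[0,l_k]\to M$ be causal curves parametrized by $h$-length, with $\sigma_k(0)\to p$ and $\sigma_k(l_k)\to q$, where $p\not\le q$. Then, along a subsequence, $l_k\to\infty$, the curves $\sigma_k$ converge locally uniformly to a future inextendible causal curve $\sigma^+\colon[0,\infty)\to M$, and the curves $\sigma_k(l_k+\cdot)$ converge locally uniformly to a past inextendible causal curve $\sigma^-\colon(-\infty,0]\to M$ \cite{Mlimit}.
\item[(F4)] Global hyperbolicity is equivalent to non-total imprisonment together with relative compactness of the chronological diamonds \cite[Cor.\ 3.3]{Mchar}.
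\item[(F5)] We have $I^+(q)\subset I^+(p)$ iff $d_q\le d_p$, and dually, so (iii) is equivalent to weak distinction. Moreover, $d$ is lower semi-continuous for every topology in which the sets $I^\pm(p)$ are open \cite[Props.\ 4 and 10]{BM}.
\end{itemize}

\section{Lorentzian distance and volume}\label{volume}

Fix a probability measure $\mu$ on $M$ with smooth positive density, and define
\[
\delta^\pm(p,q)=\mu\big(I^\pm(p)\,\triangle\, I^\pm(q)\big),\qquad \delta=\delta^++\delta^-,\qquad \tau(p)=\mu(I^-(p))-\mu(I^+(p)),
\]
where $\triangle$ is the symmetric difference. Volume functions such as $\tau$ go back to Geroch \cite{Geroch}, and pseudometrics like $\delta^\pm$ are used in the theory of causal completions, see e.g.\ \cite{ABS}. We write $p_k\to_\delta p$ if $\delta(p_k,p)\to0$. Clearly,
\begin{equation}\label{tau}
|\tau(q)-\tau(p)|\le\delta(p,q),\qquad\text{and}\qquad \tau(q)-\tau(p)=\delta(p,q)\quad\text{if } p\le q.
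\end{equation}

\begin{lemma}\label{basic}
On any spacetime the following hold.
\begin{itemize}
\item[(a)] If $\mu(I^+(p)\setminus I^+(q))=0$, then $I^+(p)\subset I^+(q)$.
\item[(b)] If $\delta^+(p_k,a)\to0$, $q_k\to q$ and $I^+(q_k)\subset I^+(p_k)$, then $I^+(q)\subset I^+(a)$.
\item[(c)] If $\delta^+(p_k,a)\to0$ but $p_k\not\to a$, then there is $z\le a$, $z\ne a$, with $I^+(z)=I^+(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $w\in I^+(p)\setminus I^+(q)$, the non-empty open set $I(p,w)$ is contained in $I^+(p)\setminus I^+(q)$.

(b) Every point of $I^+(q)$ belongs to $I^+(p_k)$ for large $k$. By Fatou's lemma
\[
\mu(I^+(q)\setminus I^+(a))\le\liminf_k\mu(I^+(p_k)\setminus I^+(a))=0,
\]
and (a) applies.

(c) After passing to a subsequence, there is an open set $V\ni a$, with compact closure inside a convex neighborhood $U$, such that $p_k\notin\overline V$ for all $k$. Put $a_j=\phi_{1/j}(a)$, which lies in $V$ for large $j$. For fixed $j$, the set $I(a,a_j)\subset I^+(a)$ has positive measure, so it meets $I^+(p_k)$ for large $k$. Hence $p_{k_j}\ll a_j$ for some sequence $k_j\to\infty$. Let $z_j$ be the last point of $\partial V$ on a timelike curve from $p_{k_j}$ to $a_j$. Then $z_j\le_U a_j$, and a subsequence of $z_j$ converges to some $z\in\partial V$ with $z\le_U a$. Thus $I^+(a)\subset I^+(z)$, and (b) gives the opposite inclusion.
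\end{proof}

By (a) and its dual, $\delta(p,q)=0$ iff $p$ and $q$ have the same past and the same future.

\begin{definition}
A spacetime is \emph{$\delta$-proper} if every sequence contained in a chronological diamond has a subsequence that $\delta$-converges to some event.
\end{definition}

This property is conformally invariant. It is the only consequence of the existence of $T$ that is needed to prove global hyperbolicity.

\begin{proposition}\label{proper}
Suppose that in some topology $T$ the functions $d_p,d^p\colon M\to[0,\infty]$ are continuous and the chronological diamonds are relatively compact. Then the spacetime is $\delta$-proper.
\end{proposition}

\begin{proof}
Let $p_k$ be a sequence in a diamond and let $S\subset M$ be countable and dense. By a diagonal argument we may assume that $d(w,p_k)$ and $d(p_k,w)$ converge in $[0,\infty]$ for every $w\in S$. The sequence has a $T$-cluster point $a$, and by continuity the limits are $d(w,a)$ and $d(a,w)$.

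If $y\in I^-(a)$, choose $w\in S\cap I(y,a)$. As $d(w,a)>0$, we have $y\ll w\ll p_k$ for large $k$. If $y\notin\overline{I^-(a)}$, choose $w\in S\cap I^-(y)$ outside $\overline{I^-(a)}$. Then $d(w,p_k)\to0$, whereas $y\ll p_k$ would imply $d(w,p_k)\ge d(w,y)>0$. So $y\notin I^-(p_k)$ for large $k$. By (F1) the indicator functions of $I^-(p_k)$ converge almost everywhere to that of $I^-(a)$, and therefore $\delta^-(p_k,a)\to0$. The argument for $\delta^+$ is dual.
\end{proof}

Let $p$ be an event of a $\delta$-proper spacetime. The function $s\mapsto\tau(\phi_s(p))$ is bounded and non-decreasing, so by \eqref{tau} the families $\phi_{s}(p)$ and $\phi_{-s}(p)$ are $\delta$-Cauchy as $s\to0^+$. They eventually lie in a diamond, hence they have $\delta$-limits. We choose such limits and call them $p^+$ and $p^-$. The analogous $T$-limit is the starting point of the proof of \cite[Thm.\ 20]{BM}. The sets $I^+(\phi_s(p))$ increase to $I^+(p)$ as $s\to0^+$, so $\delta^+(p^+,p)=0$. With the dual statement, this gives
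\begin{equation}\label{pm}
I^+(p^+)=I^+(p),\qquad I^-(p^-)=I^-(p).
\end{equation}

\section{Failure of distinction and recurrent lines}\label{lines}

We denote the sets where future and past distinction fail by
\[
\F=\{p: I^+(p)=I^+(q)\text{ for some }q\ne p\},\qquad
\Pa=\{p: I^-(p)=I^-(q)\text{ for some }q\ne p\}.
\]
Lemma \ref{basic}(c) and its dual show that
\begin{equation}\label{conv}
p_k\to_\delta a\ \text{ and }\ a\notin\F\cap\Pa\quad\Longrightarrow\quad p_k\to a .
\end{equation}
Our task will thus be to prove that $\F\cap\Pa$ is empty.

It is classical that, under chronology, a violation of strong causality produces a lightlike line \cite[Sec.\ 6.4]{HE}. It is useful to name the property that these lines have.

\begin{definition}
A \emph{recurrent line} is an inextendible causal curve $\lambda$ such that $a\ll b$ for all $a\in I^-(\lambda)$ and $b\in I^+(\lambda)$.
\end{definition}

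\begin{lemma}\label{rec}
On a chronological spacetime the following hold.
\begin{itemize}
\item[(a)] If $\lambda,\lambda'$ are recurrent lines and $\lambda$ meets $I^-(\lambda')$, then $\lambda'$ does not meet $I^-(\lambda)$.
\item[(b)] Up to parametrization, recurrent lines are achronal lightlike geodesics, and each event lies on at most one of them.
\item[(c)] Let $\lambda$ be an affinely parametrized recurrent line, and let $\lambda_k$ be recurrent lines through events $p_k\to\lambda(t_0)$. The $\lambda_k$ have affine parametrizations such that $\lambda_k(t_0)=p_k$ and $\lambda_k\to\lambda$ in $C^1$ on every compact subinterval of the domain of $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are $w\in I^+(\lambda)\cap I^-(\lambda')$ and $w'\in I^+(\lambda')\cap I^-(\lambda)$. Recurrence gives $w\ll w'\ll w$.

(b) Taking $\lambda'=\lambda$ in (a) we see that $\lambda$ is achronal, hence a lightlike geodesic. Suppose two recurrent lines meet with non-proportional tangents. Switching from one to the other at the common point gives a causal curve with a corner, so each line meets the chronological past of the other, against (a). If the tangents are proportional the lines coincide, since the Christoffel symbols are locally Lipschitz.

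(c) Normalize $\dot\lambda_k(t_0)$ to have the same $h$-norm as $\dot\lambda(t_0)$. Let $v$ be the limit of a subsequence of these vectors, and let $\lambda'$ be the maximal geodesic with $\dot\lambda'(t_0)=v$. Along the subsequence $\lambda_k\to\lambda'$ in $C^1$ on compact intervals, by continuous dependence on initial data. If $a\in I^-(\lambda')$ and $b\in I^+(\lambda')$, then $a\in I^-(\lambda_k)$ and $b\in I^+(\lambda_k)$ for some $k$, so $a\ll b$. Thus $\lambda'$ is recurrent, and $v=\dot\lambda(t_0)$ by the proof of (b). Hence the whole sequence converges to $\lambda$.
\end{proof}

\begin{lemma}\label{exist}
On a causal spacetime every $p\in\F$ lies on a recurrent line $\lambda$, and $I^+(\lambda)=I^+(p)$. Moreover, there are an event $z\neq p$ preceding $p$ on $\lambda$, and timelike curves $\sigma_k$ from $p$ to events $z_k\to z$, which, parametrized by $h$-length, converge locally uniformly to the half of $\lambda$ that starts at $p$.
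\end{lemma}

\begin{proof}
Lemma \ref{basic}(c), applied to a constant sequence, gives $z\le p$, $z\ne p$, with $I^+(z)=I^+(p)$. So there are timelike curves $\sigma_k\colon[0,l_k]\to M$ from $p$ to $z_k=\phi_{1/k}(z)$. By causality $p\not\le z$. Passing to a subsequence, (F3) gives limit curves $\sigma^+$, starting at $p$, and $\sigma^-$, ending at $z$. Let $\lambda$ be the concatenation of $\sigma^-$, a causal curve from $z$ to $p$, and $\sigma^+$.

If $a\in I^-(\lambda)$ and $b\in I^+(\lambda)$, then $a\ll\sigma^+(t)$ and $\sigma^-(t')\ll b$ for some $t\ge0\ge t'$. For large $k$,
\[
a\ll\sigma_k(t)\le\sigma_k(l_k+t')\ll b .
\]
Hence $\lambda$ is recurrent. As $\sigma_k$ starts at $p$, we also get $p\ll b$, so $I^+(\lambda)=I^+(p)$.
\end{proof}

\section{Neighboring lightlike geodesics}\label{crossing}

The next result is local and needs no causality condition. It is in the spirit of Mather's crossing lemma for action minimizing curves \cite{Mather}. As the metric is only $C^{1,1}$, the proof avoids curvature and Jacobi fields.

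\begin{proposition}\label{cross}
Let $\Lambda$ be an affinely parametrized lightlike geodesic and let $U$ be a convex neighborhood of $x=\Lambda(0)$. For every sufficiently small $\rho>0$ we have $\Lambda([-10\rho,10\rho])\subset U$, and the following holds. If lightlike geodesics $\lambda_k$ converge to $\Lambda$ in $C^1$ on $[-10\rho,10\rho]$ and $x\ll_U\lambda_k(\rho)$, then for large $k$ the geodesic $\lambda_k$ meets $I^+(\Lambda(\rho))$ or $I^-(\Lambda(9\rho))$.
\end{proposition}

\begin{proof}
Choose coordinates $y=(y^0,\dots,y^n)$ centered at $x$, in which $g_x$ is the Minkowski metric $\eta$ and $\dot\Lambda(0)=(1,1,0,\dots,0)$. Divide the coordinates and the affine parameters by $\rho$, and the metric by $\rho^2$. The new metric components are $g_{\alpha\beta}(\rho y)$, so on the Euclidean ball $B=\{|y|<20\}$
\[
\|g-\eta\|_{C^{1,1}}=O(\rho).
\]
On $[-10,10]$ the curve $\Lambda$ is $O(\rho)$-close in $C^1$ to $t\mapsto(t,t,0,\dots,0)$. All the estimates below hold for $\rho$ small and $k\ge k(\rho)$, with constants independent of $\rho$ and $k$.

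\emph{Step 1: comparison of a geodesic with $\Lambda$.} Let $c$ be a geodesic in $B$, defined on a subinterval of $[-10,10]$, with $|\dot c|\le2$. Put $e=c-\Lambda$, fix $s$ in the interval, and let $N=|e(s)|+|\dot e(s)|$. The Christoffel symbols are $O(\rho)$ in $C^{0,1}$, so $|\ddot e|\le O(\rho)(|e|+|\dot e|)$. By Gronwall's inequality
\begin{equation}\label{lin}
e(t)=e(s)+(t-s)\dot e(s)+O(\rho N),\qquad \dot e(t)=\dot e(s)+O(\rho N).
\end{equation}
Consider the function
\[
\omega_c=g_c(\dot c,e)+g_\Lambda(\dot\Lambda,e).
\]
Let $L(y,v)=\frac12g_y(v,v)$, $X=(c,\dot c)$ and $X_0=(\Lambda,\dot\Lambda)$. The Euler--Lagrange equations give
\[
\dot\omega_c=\big(DL(X)+DL(X_0)\big)(X-X_0).
\]
If $L$ were a quadratic polynomial, the right-hand side would equal $2L(X)-2L(X_0)$. Now $L$ differs from $\frac12\eta(v,v)$ by a function whose differential has Lipschitz constant $O(\rho)$ on the convex set $B\times\{|v|\le2\}$. Since $L(X_0)=0$ and $|X-X_0|=O(N)$, we obtain
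\begin{equation}\label{omega}
\dot\omega_c=g(\dot c,\dot c)+O(\rho N^2).
\end{equation}

\emph{Step 2: normalization of $\lambda_k$.} By an affine change of parameter, which tends to the identity as $k\to\infty$, we turn $\lambda_k$ into a geodesic $\lambda\colon[-9,9]\to B$ with $\lambda^0(0)=0$ and $\dot\lambda^0(0)=1$. The assumption becomes $x\ll_U\lambda(t_k)$, where $t_k\to1$. The vectors
\[
\xi=\lambda(0)-\Lambda(0),\qquad \zeta=\dot\lambda(0)-\dot\Lambda(0)
\]
have vanishing time component, so on their span $\eta$ is the Euclidean product. Let $\varepsilon=|\xi|+|\zeta|$ and $\Delta=\lambda-\Lambda$. As $\lambda$ is lightlike, Step 1 gives
\begin{equation}\label{lam}
\Delta(t)=\xi+t\zeta+O(\rho\varepsilon),\qquad \dot\Delta(t)=\zeta+O(\rho\varepsilon),\qquad \omega_\lambda(t)=\omega_\lambda(0)+O(\rho\varepsilon^2).
\end{equation}

\emph{Step 3: the connecting geodesics.} Let $(s,t)$ be one of the pairs $(0,t_k)$, $(1,9)$, $(9,-9)$. Let $c$ be the geodesic in $U$, defined between $s$ and $t$, with $c(s)=\Lambda(s)$ and $c(t)=\lambda(t)$. By (F2), $c$ approaches $\Lambda$ in $C^1$ as $k\to\infty$. So Step 1 applies to $c$, and $c$ is future directed if it is timelike.

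Here $e(s)=0$, $e(t)=\Delta(t)$ and $|t-s|\ge1/2$. From \eqref{lin} we get $N=O(\varepsilon)$ and $\dot e(t)=\Delta(t)/(t-s)+O(\rho\varepsilon)$. Thus, by \eqref{lam},
\[
\dot c(t)-\dot\lambda(t)=\dot e(t)-\dot\Delta(t)=\frac{\xi+s\zeta}{t-s}+O(\rho\varepsilon).
\]
Moreover, $\omega_c(s)=0$ and $\omega_c(t)=\omega_\lambda(t)+g_{\lambda(t)}\big(\dot c(t)-\dot\lambda(t),\Delta(t)\big)$. Integrating \eqref{omega} from $s$ to $t$, we find that $E(s,t):=(t-s)\,g(\dot c,\dot c)$ satisfies
\begin{equation}\label{energy}
E(s,t)=\omega_\lambda(0)+\frac{(\xi+s\zeta)\cdot(\xi+t\zeta)}{t-s}+O(\rho\varepsilon^2).
\end{equation}

\emph{Step 4: elimination of $\omega_\lambda(0)$.} We may assume $|t_k-1|\le\rho$. Up to an error $O(\rho\varepsilon^2)$, the combination $E(0,t_k)+E(9,-9)-2E(1,9)$ equals, by \eqref{energy},
\[
|\xi|^2+\xi\cdot\zeta-\frac{|\xi|^2-81|\zeta|^2}{18}-\frac{|\xi|^2+10\,\xi\cdot\zeta+9|\zeta|^2}{4}
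=\frac49|\xi|^2+\frac14|\xi-3\zeta|^2 .
\]
This quadratic form is positive definite, so for small $\rho$
\[
E(0,t_k)+E(9,-9)-2E(1,9)\ge0 .
\]
Since $x\ll_U\lambda(t_k)$, we have $E(0,t_k)<0$. Hence $E(1,9)<0$ or $E(9,-9)>0$. In either case the corresponding geodesic $c$ is timelike. In the first case $\Lambda(1)\ll\lambda(9)$, and in the second $\lambda(-9)\ll\Lambda(9)$.
\end{proof}

\section{Compactness and feeble distinction imply global hyperbolicity}\label{proofmain}

In the next two results the spacetime is $\delta$-proper and feebly distinguishing, hence causal. Suppose that $x\in\F\cap\Pa$. Lemma \ref{exist} and its dual give two recurrent lines through $x$, which coincide by Lemma \ref{rec}(b). So $x$ lies on a recurrent line $\Lambda$ with
\begin{equation}\label{both}
I^+(\Lambda)=I^+(x),\qquad I^-(\Lambda)=I^-(x).
\end{equation}
We first show that a sequence converging to a later point of $\Lambda$ has only two possible limits in the sense of $\delta$.

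\begin{lemma}\label{two}
Let $r\ne x$ be an event that follows $x$ on $\Lambda$.
\begin{itemize}
\item[(a)] We have $I^-(r)=I^-(x)$, $I^+(r)\subsetneq I^+(x)$, $\tau(x)<\tau(r)$ and $r\notin\F$.
\item[(b)] If $I^+(r)\subset I^+(a)$, then $I^-(a)\subset I^-(x)$.
\item[(c)] Every sequence $q_k\to r$ has a subsequence that $\delta$-converges to $r$ or to $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{both}, $I^-(x)\subset I^-(r)\subset I^-(\Lambda)=I^-(x)$. Feeble distinction then gives $I^+(r)\subsetneq I^+(x)$, and so $\tau(r)-\tau(x)=\delta(x,r)>0$. The only recurrent line through $r$ is $\Lambda$. If $r$ were in $\F$, Lemma \ref{exist} would give $I^+(r)=I^+(\Lambda)=I^+(x)$.

(b) Since $r\notin\F$, Eq.\ \eqref{pm} gives $r^+=r$, that is, $\phi_{1/k}(r)\to_\delta r$. By assumption $a\ll\phi_{1/k}(r)$, so $I^-(a)\subset I^-(\phi_{1/k}(r))$. The dual of Lemma \ref{basic}(b) gives $I^-(a)\subset I^-(r)=I^-(x)$.

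(c) By (a) and (b), the inclusion $I^+(x)\subset I^+(a)$ implies $I^-(a)\subset I^-(x)$. This holds for every point $x$ of $\F\cap\Pa$, so two points of $\F\cap\Pa$ with the same future have the same past. Dually, two such points with the same past have the same future.

The sequence $q_k$ eventually lies in a diamond, so we may assume that $q_k\to_\delta a$. Suppose that $a\neq r$. Then $a\in\F\cap\Pa$ by \eqref{conv}. Lemma \ref{basic}(b) and its dual give $I^\pm(r)\subset I^\pm(a)$, and hence $I^-(a)=I^-(x)$ by (a) and (b). By the previous paragraph $I^+(a)=I^+(x)$ as well. Thus $\delta(a,x)=0$ and $q_k\to_\delta x$.
\end{proof}

\begin{proposition}\label{empty}
The set $\F\cap\Pa$ is empty.
\end{proposition}

\begin{proof}
Suppose not, and let $x$ and $\Lambda$ be as above, with $\Lambda$ affinely parametrized and $\Lambda(0)=x$. Take a convex neighborhood $U$ of $x$ and a number $\rho$ as in Prop.\ \ref{cross}. Put $r=\Lambda(\rho)$ and fix $m$ with $\tau(x)<m<\tau(r)$.

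\emph{Step 1: events near $r$ at which $\tau$ is small.} Let $z$, $z_k$ and $\sigma_k$ be given by Lemma \ref{exist} for $p=x$. The curves $\sigma_k$ converge to the half of $\Lambda$ that starts at $x$, and $\Lambda([0,\rho])\subset U$. So for large $k$ there are points $c_k$ on $\sigma_k$ with
\[
c_k\to r,\qquad x\ll_U c_k\le z_k .
\]
By the dual of Lemma \ref{two}(c), the only possible accumulation values of $\tau(z_k)$ are $\tau(z)$ and $\tau(x)$, and $\tau(z)\le\tau(x)$. Hence $\tau(c_k)\le\tau(z_k)<m$ for large $k$.

\emph{Step 2: events near $r$ at which $\tau$ jumps.} The function $s\mapsto\tau(\phi_s(c_k))$ is non-decreasing. Define
\[
s_k=\inf\{s>0:\tau(\phi_s(c_k))>m\}.
\]
For fixed $s>0$ and large $k$ we have $r\ll\phi_s(c_k)$, so that $\tau(\phi_s(c_k))\ge\tau(r)>m$. Therefore $s_k\to0$. The events $p_k=\phi_{s_k}(c_k)$ converge to $r$, and for large $k$
\begin{equation}\label{jump}
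x\ll_U p_k,\qquad \tau(\phi_{-s}(p_k))\le m<\tau(\phi_s(p_k))\quad\text{for all }s>0 .
\end{equation}
Choose $\epsilon_k\in(0,1/k)$ such that $q_k=\phi_{\epsilon_k}(p_k)$ satisfies $\delta(q_k,p_k^+)<1/k$. Then $q_k\to r$. As $\tau(q_k)>m>\tau(x)$, no subsequence of $q_k$ can $\delta$-converge to $x$. Lemma \ref{two}(c), applied to every subsequence, gives $q_k\to_\delta r$. Together with \eqref{jump} this shows that
\begin{equation}\label{gap}
p_k^+\to_\delta r,\qquad\text{and}\qquad \tau(p_k^-)\le m<\tau(p_k^+)\quad\text{for large }k .
\end{equation}

\emph{Step 3: for large $k$ we have $p_k\in\Pa$.} Suppose that $p_k\in\F$ along a subsequence. By Lemma \ref{exist} and \eqref{pm}, these events lie on recurrent lines $\lambda_k$ with $I^+(\lambda_k)=I^+(p_k^+)$. By Lemma \ref{rec}(c) there are points $x_k\in\lambda_k$ with $x_k\to x$. Since $I^+(x_k)\subset I^+(p_k^+)$ and $p_k^+\to_\delta r$, Lemma \ref{basic}(b) gives $I^+(x)\subset I^+(r)$, against Lemma \ref{two}(a).

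So for large $k$ we have $p_k\notin\F$, and then $p_k^+=p_k$ by \eqref{pm}. By \eqref{gap} the events $p_k^-$ and $p_k$ are distinct, and by \eqref{pm} they have the same past. Thus $p_k\in\Pa$.

\emph{Step 4: the contradiction.} By the dual of Lemma \ref{exist}, $p_k$ lies on a recurrent line $\lambda_k$ with $I^-(\lambda_k)=I^-(p_k)=I^-(p_k^-)$. As $\tau(p_k^-)\le m<\tau(r)$, this set does not contain $r$. In other words,
\[
\lambda_k\cap I^+(\Lambda(\rho))=\emptyset .
\]
On the other hand, $\Lambda$ meets $I^-(\lambda_k)$ because $x\ll p_k$. Lemma \ref{rec}(a) gives
\[
\lambda_k\cap I^-(\Lambda)=\emptyset .
\]
By Lemma \ref{rec}(c) we can parametrize $\lambda_k$ so that $\lambda_k(\rho)=p_k$ and $\lambda_k\to\Lambda$ in $C^1$ on $[-10\rho,10\rho]$. Since $x\ll_U p_k$, the last two equations contradict Prop.\ \ref{cross}.
\end{proof}

We arrive at a conformally invariant form of our main result.

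\begin{theorem}\label{invariant}
A spacetime is globally hyperbolic iff it is feebly distinguishing and $\delta$-proper. In this case $\delta$ is a metric that induces the manifold topology.
\end{theorem}

\begin{proof}
A globally hyperbolic spacetime is distinguishing, and Prop.\ \ref{proper} applies to it with the manifold topology.

For the converse, Prop.\ \ref{empty} and \eqref{conv} show that $p_k\to_\delta p$ implies $p_k\to p$. Hence $\delta$ is a metric and, by $\delta$-properness, the chronological diamonds are relatively compact. If $p_k\to p$, every subsequence has a $\delta$-convergent subsequence, whose limit can only be $p$. So $p_k\to_\delta p$, and $\delta$ induces the manifold topology.

Let $p_k\le w_k\le q_k$ with $p_k\to p$ and $q_k\to p$. By \eqref{tau}, $\delta(p_k,w_k)\le\tau(q_k)-\tau(p_k)\to0$, so $w_k\to p$. This is strong causality, which implies non-total imprisonment. We conclude by (F4).
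\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a) $\Rightarrow$ (b), and the formula for $J$ under (a), are contained in \cite[Thm.\ 1]{BM}. We have (b) $\Rightarrow$ (c) because joint continuity implies separate continuity, and (iii) implies feeble distinction by (F5). The implication (c) $\Rightarrow$ (a) follows from Prop.\ \ref{proper} and Thm.\ \ref{invariant}.

Finally, let $T$ be as in (c). The chronological diamonds are $T$-open and, by strong causality, form a basis of the manifold topology. So the identity map from $(M,T)$ to the manifold $M$ is continuous. As $M$ is Hausdorff, this map restricts to a homeomorphism on every $T$-compact set, and hence on every diamond. The diamonds cover $M$ and are open in both topologies, so the topologies coincide.
\end{proof}

\section{Finite distance implies non-total imprisonment}\label{imprison}

An imprisoned causal curve may well have zero length. We shall push it along the flow of $Z$, by an amount that solves a Riccati equation, so as to make its length infinite.

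\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that a future inextendible causal curve $\gamma$ is contained in a compact set $K$, the past case being dual. Its $h$-length is infinite. On the $h$-unit future causal vectors over $K$, the function $-g(\cdot,Z)$ lies between two positive constants. So we can parametrize $\gamma$ on $[0,\infty)$ in such a way that $\dot\gamma$ is $h$-bounded and $g(\dot\gamma,Z)=-1/2$ almost everywhere. The function $\beta=(\mathcal L_Zg)(\dot\gamma,\dot\gamma)$ is measurable, and $|\beta|\le B$ for some constant $B\ge1$.

Let $s(t)$ be a Lipschitz function with $|s|,|\dot s|\le1$, and put $\sigma(t)=\phi_{s(t)}(\gamma(t))$. Then $\dot\sigma=(\phi_s)_*(\dot\gamma+\dot sZ)$. Since $g\in C^{1,1}$, we have $\phi_s^*g=g+s\,\mathcal L_Zg+O(s^2)$ uniformly on $K$. Hence, almost everywhere,
\begin{equation}\label{push}
g(\dot\sigma,\dot\sigma)\le-\dot s+\beta s+C(s^2+\dot s^2),\qquad g(\dot\sigma,Z)\le-\tfrac12+C(|s|+|\dot s|),
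\end{equation}
where $C$ does not depend on the function $s$.

Let $w(t)=\exp\int_0^t\beta$, and define
\[
W(t)=\int_t^\infty w\quad\text{if }\int_0^\infty w<\infty,\qquad\qquad W(t)=\frac1B+\int_0^tw\quad\text{otherwise}.
\]
In both cases $\ddot W=\beta\dot W$, and $\log W$ is monotone and unbounded. Moreover, $|\dot W|=w\le BW$. In the first case this follows from $w(t')\ge w(t)e^{-B(t'-t)}$ for $t'\ge t$, and in the second from $w(t)=1+\int_0^t\beta w$.

For a constant $A>0$ we take $s=-\dot W/(AW)$. Then
\[
|s|\le B/A,\qquad \dot s=\beta s+As^2,\qquad |\dot s|\le2B|s| .
\]
If $A$ is large, \eqref{push} applies and gives $g(\dot\sigma,Z)<0$ together with
\[
g(\dot\sigma,\dot\sigma)\le-\big(A-C(1+4B^2)\big)s^2\le-s^2 .
\]
So $\sigma$ is a future directed causal curve, and the length of $\sigma|_{[0,t]}$ is at least
\[
\int_0^t|s|=\frac1A\,\big|\log W(t)-\log W(0)\big|,
\]
which diverges as $t\to\infty$. Since $\sigma$ stays in a compact set, $\sigma(t_k)$ converges to some event $y$ for a sequence $t_k\to\infty$. If $q\gg y$, then $\sigma(t_k)\ll q$ for large $k$, and therefore $d(\sigma(0),q)=\infty$.
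\end{proof}

\begin{corollary}\label{conformal}
For any spacetime the following are equivalent.
\begin{itemize}
\item[(a)] It is globally hyperbolic.
\item[(b)] Every metric in its conformal class has finite Lorentzian distance.
\item[(c)] Its Lorentzian distance is finite and its chronological diamonds are relatively compact.
\end{itemize}
\end{corollary}

\begin{proof}
Global hyperbolicity is conformally invariant and implies finiteness of the distance, so (a) $\Rightarrow$ (b). Theorem \ref{finite} and (F4) give (c) $\Rightarrow$ (a).

For (b) $\Rightarrow$ (c) we use the classical argument, cf.\ \cite{BEE}. If $I(p,q)$ is not relatively compact, it contains a sequence $y_k$ without accumulation points. Let $\gamma_k$ be a timelike curve from $p$ to $q$ through $y_k$. Choose smooth functions $f_k\ge0$, supported in a locally finite family of neighborhoods of the $y_k$, such that the integral of $f_k$ with respect to the proper time of $\gamma_k$ exceeds $k$. Then $p$ and $q$ are at infinite distance for the metric $(1+\sum_kf_k)^2g$.
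\end{proof}

\begin{remark}
Theorem \ref{finite} fails for $C^{1,\alpha}$ metrics, for every $\alpha\in(0,1)$. Consider $g=-2\,\dd t\,\dd\theta+|t|^{1+\alpha}\dd\theta^2$ on $\mathbb R\times S^1$, with $\partial_t$ future directed. The circle $t=0$ is a closed lightlike curve. Along causal curves $t$ is non-decreasing, and where $t\neq0$ the length element is at most $|t|^{-(1+\alpha)/2}\dd t$. This is locally integrable, so $d$ is finite.
\end{remark}

\section{Optimality of the assumptions}\label{examples}

In this section we prove Theorem \ref{sharp}. The examples are assembled from pieces of Misner space \cite[Sec.\ 5.8]{HE}.

Consider the Minkowski plane with metric $-\dd u\,\dd v$, where $u$ and $v$ increase to the future. Let $C^+$ and $C^-$ be the quotients of the quadrants $\{u,v>0\}$ and $\{u,v<0\}$ by the boost $(u,v)\mapsto(u/4,4v)$. With $u=te^{-\chi}$ and $v=te^{\chi}$, the metric of $C^\pm$ reads
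\[
-\dd t^2+t^2\dd\chi^2,\qquad \pm t>0,\quad \chi\in S^1=\mathbb R/(\log4)\mathbb Z .
\]
These spacetimes are conformal to the flat cylinder, hence globally hyperbolic. For $p,q\in C^+$ with $t(p)\le t(q)$ we have
\begin{equation}\label{milne}
t(q)-2t(p)\le d(p,q)\le t(q)-t(p).
\end{equation}
The upper bound is clear. For the lower bound, choose lifts whose $\chi$ coordinates differ by at most $\log2$, and apply a boost so that the lift of $q$ is $(t(q),t(q))$. Both null coordinates of the lift of $p$ are then at most $2t(p)$. If $t(q)>2t(p)$, the segment between the lifts is timelike and has length at least $t(q)-2t(p)$.

The quotients of $\{u\ge0,\,v>0\}$ and $\{u\le0,\,v<0\}$ add to $C^+$ and $C^-$ a lightlike boundary circle, on which $t$ extends continuously by zero. We shall keep only some open arcs of these circles. In each example two surfaces with boundary are glued along their entire boundaries, by time orientation preserving isometries of the Minkowski plane that place them on opposite sides of the seam. The result is therefore a flat, Hausdorff spacetime.

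\subsection{Non-total imprisonment is not sufficient}

Add the arc $\{u=0,\ -2<v<-1\}$ to $C^-$ and the arc $\{u=0,\ 1<v<2\}$ to $C^+$, and identify the arcs through $(u,v)\mapsto(u,v+3)$. We get a spacetime $M_1=C^-\cup N\cup C^+$, where $N=\{t=0\}$ is a lightlike segment.

Along a causal curve $t$ is non-decreasing, and its increment bounds the length. If $p\in N$, then $I^+(p)$ contains points of $C^+$ with arbitrarily small $t$, so \eqref{milne} gives $d(p,q)=t(q)$ for all $q\in C^+$. With the dual statement, this shows that
\[
d(p,q)=t(q)-t(p)\qquad\text{whenever }t(p)\le0\le t(q).
\]
Combining this with \eqref{milne} and its dual, we obtain for all $p,q\in M_1$
\begin{equation}\label{near}
\big|\,d(p,q)-\max\{t(q)-t(p),0\}\,\big|\le\min\{|t(p)|,|t(q)|\}.
\end{equation}
In particular $d$ is finite, so $M_1$ is non-total imprisoning by Theorem \ref{finite}. All the points of $N$ have future $C^+$ and past $C^-$, so $M_1$ is not globally hyperbolic.

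Extend $(t,\chi)$ to a bijection $M_1\to\mathbb R\times S^1$ by means of an arbitrary bijection $N\to\{0\}\times S^1$. Let $T$ be the pullback of the topology of the cylinder. It is Hausdorff and makes $t$ continuous, and every diamond lies in a $T$-compact set $\{|t|\le c\}$. By \eqref{near}, $d$ is $T\times T$-continuous at every pair with an entry in $N$. On $C^+\times C^+$ and $C^-\times C^-$ it is the distance of a globally hyperbolic spacetime, on $C^-\times C^+$ it equals $t(q)-t(p)$, and on $C^+\times C^-$ it vanishes. Hence (ii) holds.

\subsection{Lower semi-continuity is not sufficient}

Let $R=(-1,0]^2\setminus\{(0,0)\}$ in the $(u,v)$ plane, and let $N$ be the union of its two future edges. Add to $C^+$ the arcs $\{u=0,\ 1<v<2\}$ and $\{u=0,\ 2<v<3\}$. Glue the edge $u=0$ of $R$ to the first arc through $(u,v)\mapsto(u,v+2)$, and the edge $v=0$ to the second through $(u,v)\mapsto(v,u+3)$. We get a spacetime $M_2=R\cup C^+$.

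No causal curve goes from $C^+$ to $R$, and causal curves in $R$ have length at most one, so $d$ is finite. As before, every point of $N$ has future $C^+$, so $M_2$ is not globally hyperbolic. The past of $(u_0,v_0)\in R$ is $(-1,u_0)\times(-1,v_0)$. Every point of $R$ causally precedes a point of $N$, so the past of $q\in C^+$ is the union of $R$ with the past of $q$ in $C^+$. Hence $M_2$ is past distinguishing.

Let $Y$ be the disjoint union of the square $(-1,0]^2$ and the cone $([0,\infty)\times S^1)/(\{0\}\times S^1)$, the latter regarded as $C^+$ with a vertex added. Identify the corner $(0,0)$ and the vertex with one chosen point of $N$. The quotient is a Hausdorff space with underlying set $M_2$, and we call its topology $T$. Every diamond lies in the image of a compact set $[-c,0]^2\sqcup\{t\le c'\}$ with $c<1$.

We claim that each set $I^\pm(p)$ is $T$-open. If it misses $N$, it is an open subset of $M_2\setminus N$, and the claim is clear. Otherwise it is the future of a point of $R\setminus N$ or the past of a point of $C^+$. In both cases it contains punctured neighborhoods of the corner and, by \eqref{milne}, of the vertex. So its preimage in $Y$ is open, whether or not it includes these two points. By (F5), $d$ is lower semi-continuous for $T$.

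\subsection{Higher dimensions}

Let $\Sigma$ be a flat torus of dimension $n-1$, with distance $\varrho$. The product $M_i\times\Sigma$ is flat, and its Lorentzian distance is given by the usual formula
\[
d'\big((p,y),(q,y')\big)=\sqrt{\max\{d(p,q)^2-\varrho(y,y')^2,\,0\}} .
\]
Endow it with the product of $T$ and the topology of $\Sigma$. Then $d'$ is finite, continuous for $i=1$ and lower semi-continuous for $i=2$. The diamonds lie in the relatively compact sets $I(p,q)\times\Sigma$. For fixed $y$ the points of $N\times\{y\}$ have the same future, so neither product is globally hyperbolic. The first is non-total imprisoning by Theorem \ref{finite}. The second is past distinguishing by (F5), because maximizing $d'((p,y),(q,y'))$ over $y$ recovers both $d^q$ and $y'$. This completes the proof of Theorem \ref{sharp}.

\section{Conclusions}

Among spacetimes with a $C^{1,1}$ metric, the axioms of a Lorentzian metric space select exactly the globally hyperbolic ones, and they recover the manifold topology and the causal relation. For this purpose there is no need to strengthen the distinction axiom or to add reflectivity, two possibilities considered in \cite{BM}. The proof also separates the roles of the axioms. Continuity and compactness enter only through the conformally invariant property of $\delta$-properness. Finiteness follows from the other axioms, although by itself it excludes total imprisonment. Some distinction assumption is unavoidable, and feeble distinction is the lowest level of the causal ladder that works.

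Our arguments use the $C^{1,1}$ regularity through the uniqueness of geodesics and through Prop.\ \ref{cross}. They do not cover locally Lipschitz metrics or Lorentz-Finsler spaces, where the version with future or past distinction is stated in \cite{BM}. We do not know whether weak distinction suffices at that regularity.

\end{document}
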